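\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\RR}{\mathfrak R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\kR}{k\mathbb R}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title{The image of the FKMM-invariant in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

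\begin{abstract}
The FKMM-invariant of even-rank ``Quaternionic'' vector bundles is known to be surjective up to dimension four. We determine its image in every dimension: a class is the FKMM-invariant of some bundle if and only if an explicit Euler class vanishes in connective ``Real'' $K$-theory. For each rank $2m$ we then find all the dimensions $d$ in which a class can be realizable on the $(d-1)$-skeleton but not on the $d$-skeleton. They are those for which $\pi_{d-2}(SU(2m))\oplus\pi_{d-2}(Sp(m))$ is non-zero at the prime $2$. With no restriction on the rank, they are the $d\geqslant5$ that are odd or congruent to $6$ modulo $8$. Finally, rank $2m$ suffices for every realizable class up to dimension $4m+1$, and this bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a space with an involution $\tau$, and let $X^\tau$ be its fixed-point set. A \emph{``Quaternionic'' vector bundle}, or $\QQ$-bundle, is a complex vector bundle $\EE\to X$ together with an anti-linear lift $\Theta$ of $\tau$ such that $\Theta^2=-1$ \cite{Dup}. The opposite sign defines the \emph{``Real'' vector bundles}, or $\RR$-bundles \cite{At}. We write ${\rm Vec}^{2m}_\QQ(X,\tau)$ for the set of isomorphism classes of $\QQ$-bundles of rank $2m$. Odd ranks occur only for free involutions and are not considered here.

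\begin{assumption}[$\Z_2$-CW-complex]\label{ass}
$(X,\tau)$ is a $\Z_2$-CW-complex of finite dimension $d$, with skeleta $X_k$. No condition is imposed on $X^\tau$ or on the number of cells.
\end{assumption}

The basic characteristic class of $\QQ$-bundles is the \emph{FKMM-invariant}. It originates in work of Furuta, Kametani, Matsue and Minami \cite{FKMM} and was developed by De~Nittis and Gomi \cite{DG1,DG2}. It is a map
\[
\kappa\;:\;{\rm Vec}^{2m}_\QQ(X,\tau)\;\longrightarrow\;\HH^2(X)\;,\qquad \HH^n(X):=H^n_{\Z_2}\big(X|X^\tau,\Z(1)\big)\;,
\]
with values in relative Borel cohomology. An element of $\HH^2(X)$ is an isomorphism class of pairs $(\LL,s)$, where $\LL$ is an $\RR$-line bundle and $s$ trivializes it over $X^\tau$.

The invariant is injective for $d\leqslant3$ \cite{DG2}. Its surjectivity is the subject of \cite{DG3}, where it is proved for $d\leqslant2$ and for several classes of spaces with $d=3$. That paper also proposed a lens space as a counterexample in dimension three. Its authors later corrected this example, and proved that $\kappa$ is bijective for $d\leqslant3$ and surjective for $d=4$ \cite{DG4}. To our knowledge the image of $\kappa$ has not been determined for general spaces of any higher dimension.

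\medskip

In this paper we remove the restriction on the dimension. Set
\[
I_m(X):=\kappa\big({\rm Vec}^{2m}_\QQ(X,\tau)\big)\;,\qquad I_\infty(X):=\bigcup_m I_m(X)\;.
\]
The union is increasing. The elements of $I_m(X)$ are called \emph{realizable in rank $2m$}. Let $\widetilde{KQ}(X):=\varinjlim_m{\rm Vec}^{2m}_\QQ(X,\tau)$ be the group of stable classes.

Our first result uses connective ``Real'' $K$-theory $\kR$. This theory is graded by the virtual representations $p+q\sigma$, where $\sigma$ is the sign representation. Three classes, recalled in Section \ref{sec:kR}, enter the statement:
\begin{itemize}
\item the Euler class $a\in\kR^\sigma(\pt)$ of $\sigma$;
\item the Euler class $e(x)\in\kR^{1+\sigma}(X,X^\tau)$ of a pair $x=(\LL,s)$;
\item the class $U\in\kR^{4\sigma-4}(\pt)$, which acts invertibly on the $\kR$-cohomology of the pair $(X,X^\tau)$.
\end{itemize}
The map from the cohomology of a pair to that of its total space is denoted by $j^*$.

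\begin{theorem}[The image in every dimension]\label{thm:A}
Let $(X,\tau)$ satisfy Assumption \ref{ass}. For $x\in\HH^2(X)$ put
\[
\ob(x)\;:=\;j^*\big(U^{-1}a^3\,e(x)\big)\;\in\;\kR^5(X)\;.
\]
Then $x\in I_\infty(X)$ if and only if $\ob(x)=0$. More precisely, there is a natural exact sequence of abelian groups
\[
\HH^1(X)\longrightarrow\kR^4(X)\longrightarrow\widetilde{KQ}(X)\stackrel{\kappa}{\longrightarrow}\HH^2(X)\stackrel{\ob}{\longrightarrow}\kR^5(X)\;.
\]
\end{theorem}

Thus the complete obstruction is, up to the unit $U$, the Euler class of the rank five real bundle $\LL\oplus3\sigma$. Up to dimension six it can be expressed in ordinary cohomology. Let $\eta$ generate $H^1_{\Z_2}(\pt,\Z(1))\simeq\Z_2$. Then $\eta^3x$ lies in $H^5_{\Z_2}(X|X^\tau,\Z)=H^5(X/\tau|X^\tau,\Z)$.

\begin{corollary}[Dimensions five and six]\label{cor:low}
Let $x\in\HH^2(X)$.
\begin{itemize}
\item[(1)] If $d\leqslant5$ and $m\geqslant1$, then $x\in I_m(X)$ if and only if $j^*(\eta^3x)=0$ in $H^5(X/\tau,\Z)$.
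\item[(2)] If $d=6$ and $m\geqslant2$, then $x\in I_m(X)$ if and only if $\eta^3x=\delta y$ for some $y\in H^4(X^\tau,\Z)$ with ${\rm Sq}^2y=0$ in $H^6(X^\tau,\Z_2)$. Here $\delta$ is the coboundary of the pair $(X/\tau,X^\tau)$.
\end{itemize}
\end{corollary}

One might hope that the list of conditions ends soon, so that realizability is decided on a fixed skeleton. This is not so. We can say exactly where new conditions appear, in each rank separately.

\begin{definition}[Critical dimension]
Let $1\leqslant m\leqslant\infty$. An integer $d\geqslant2$ is \emph{critical for $m$} if there are a $d$-dimensional complex $(X,\tau)$ and a class $x\in\HH^2(X)$ such that $x|_{X_{d-1}}\in I_m(X_{d-1})$ but $x\notin I_m(X)$.
\end{definition}

\begin{theorem}[Critical dimensions in every rank]\label{thm:B}
Let $1\leqslant m\leqslant\infty$ and $d\geqslant2$. Then $d$ is critical for $m$ if and only if
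\[
\Big(\pi_{d-2}\big(SU(2m)\big)\oplus\pi_{d-2}\big(Sp(m)\big)\Big)\otimes\Z_{(2)}\;\neq\;0\;.
\]
If only free involutions are allowed, the same holds with the summand $\pi_{d-2}(Sp(m))$ omitted. In both cases the examples can be taken to be finite complexes.
\end{theorem}

Here are some special cases.
\begin{itemize}
\item The dimension $d=5$ is critical for every $m$. So the range $d\leqslant4$ of \cite{DG4} is optimal in each rank.
\item By Bott periodicity, the critical dimensions for $m=\infty$ are the $d\geqslant5$ that are odd or congruent to $6$ modulo $8$. For free involutions they are the odd $d\geqslant5$.
\item For $m=1$ both groups are $\pi_{d-2}(S^3)$. By Toda's tables \cite{To}, the dimensions $5,\ldots,10$ and $13$ are critical. The dimensions $11$ and $12$ are not, although $\pi_9(S^3)\simeq\Z_3$ and $\pi_{10}(S^3)\simeq\Z_{15}$ are non-zero.
\end{itemize}

The last main result gives the range in which Theorem \ref{thm:A} applies to a prescribed rank.

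\begin{theorem}[Optimal rank]\label{thm:C}
If $d\leqslant4m+1$, then $I_m(X)=I_\infty(X)=\ker(\ob)$. For every $m\geqslant1$ there is a finite free complex $X$ of dimension $4m+2$ with $I_m(X)\neq I_{m+1}(X)$.
\end{theorem}

Non-realizability is the delicate point. To see that one particular bundle on $X_{d-1}$ does not extend to $X$ is easy, but one has to exclude \emph{all} the bundles with the same invariant. We do so by a rigidity property of the classifying space: an equivariant map that preserves $\kappa$ is a $2$-local equivalence, even when it is only defined on a skeleton (Theorem \ref{thm:rigid}). In the other direction, odd torsion never obstructs (Proposition \ref{prop:odd}).

For $d>4m+1$ we do not give a closed formula for $I_m(X)$. Proposition \ref{prop:Xalpha} shows that such a formula would have to detect every $2$-primary class in the homotopy of $SU(2m)$ and $Sp(m)$.

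\medskip

{\bf Section \ref{sec:phys}} describes the physical meaning of the problem and the sources of our methods. {\bf Section \ref{sec:basic}} collects the facts on classifying spaces that we need. Theorem \ref{thm:A} and Corollary \ref{cor:low} are proved in {\bf Section \ref{sec:stable}}, and Theorems \ref{thm:B} and \ref{thm:C} in {\bf Section \ref{sec:rank}}. {\bf Section \ref{sec:ex}} treats two examples. {\bf Appendix \ref{app}} contains two lemmas on Bredon cohomology with finite coefficients.

\section{Physical motivation and related literature}\label{sec:phys}

A gapped family of Hamiltonians with an odd time-reversal symmetry defines a $\QQ$-bundle over its parameter space, and $2m$ is the number of selected bands. Over a Brillouin torus the FKMM-invariant records the signs that Fu, Kane and Mele \cite{FKM} attach to the invariant momenta \cite{DG1}. Adiabatic parameters can make the dimension larger than three. The set $I_m(X)$ then tells which values of the invariant can occur with $2m$ bands. For the torus we find that the sign patterns which occur are the Boolean polynomials of degree at most four (Proposition \ref{prop:torus}).

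The stable classification of these systems by $K$-theory is due to Kitaev \cite{Ki}. Stable ranges for $\QQ$-bundles are studied in \cite{DG2,BkM}, and other characteristic classes in \cite{dSL,LLM}. The closest earlier work is \cite{DG4}. From there we take the interpretation of $\kappa$ as a map to an equivariant Eilenberg--Mac Lane space.

The exact sequence in Theorem \ref{thm:A} comes from Dugger's cofiber sequence for $\kR$ \cite{Dug}, and the formula for $\ob$ rests on the known coefficient ring of $\kR$ \cite{Dug,Gr}. What we add is the identification of the maps in the sequence with $\kappa$ and with an Euler class. The rigidity theorem is an equivariant and unstable relative of the \emph{atomicity} of connective $K$-theory at the prime $2$; see \cite{BaM}. Its first step is a variant, for a free involution, of the relation between $\kappa$ and the parity of $c_2$ found in \cite{DG1}. The treatment of the odd primes follows the idea of Zabrodsky's mixing of homotopy types \cite{Za}.

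\section{``Quaternionic'' vector bundles from a homotopical perspective}\label{sec:basic}

\subsection{Classifying spaces}
Write $G=\Z_2$. For a $G$-space $Y$ we denote by $Y^e$ the underlying space and by $Y^G$ the fixed-point set. The letter $H$ stands for either of the subgroups $e$ and $G$.

A $G$-map $\phi:Y\to Y'$ is \emph{$n$-connected} if both maps $\phi^H$ are. In this case $[X,Y]_G\to[X,Y']_G$ is onto for $d\leqslant n$ and bijective for $d<n$. When $X$ is free, only $\phi^e$ matters. For this fact, for Bredon cohomology $H^\bullet_G(-;M)$ and for equivariant obstruction theory we refer to \cite{Br} and \cite[Chapters I and II]{May}.

Let $B_m$ be the Grassmannian of complex $2m$-planes in $\C^\infty=\mathbb H^\infty$, with the involution induced by the quaternionic structure. Then ${\rm Vec}^{2m}_\QQ(X,\tau)=[X,B_m]_G$ \cite[Theorem 2.4]{DG1}, and
\[
B_m^e=BU(2m)\;,\qquad B_m^G=BSp(m)\;.
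\]
The integral cohomology rings of these spaces are $\Z[c_1,\ldots,c_{2m}]$ and $\Z[p_1,\ldots,p_m]$. We normalize $p_j$ to be the restriction of $c_{2j}$; the odd Chern classes restrict to zero. The involution multiplies $c_j$ by $(-1)^j$.

The finite Grassmannians ${\rm Gr}_{2m}(\C^{2N})$ are finite $G$-CW-complexes \cite{Il}. Their inclusions in $B_m$ become arbitrarily highly connected as $N$ grows. Adding trivial summands gives maps $B_m\to B_{m+1}$. Their colimit $B_\infty$ satisfies $[X,B_\infty]_G=\widetilde{KQ}(X)$.

\subsection{The FKMM-invariant}
The determinant of a $\QQ$-bundle $\EE$ of rank $2m$ is an $\RR$-line bundle. Over $X^\tau$ it has the section
\[
s_\EE=v_1\wedge\Theta v_1\wedge\cdots\wedge v_m\wedge\Theta v_m\;,
\]
where $v_1,\ldots,v_m$ is any orthonormal quaternionic basis of the fiber. By definition $\kappa(\EE)$ is the class of $(\det\EE,s_\EE)$. The invariant is natural and additive, vanishes on trivial bundles, and has $c_1(\EE)$ as its underlying class \cite{DG2,DG3}.

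Let $\Z_-$ be the coefficient system whose value is $0$ on $G/G$ and is $\Z$, with the sign action, on $G/e$. Then $\HH^n(X)\simeq H^n_G(X;\Z_-)$ \cite[Section 3]{DG4}. Hence $\kappa$ is represented by a $G$-map
\[
\kappa\;:\;B_m\;\longrightarrow\;K:=K(\Z_-,2)\;,
\]
where $K^e=K(\Z,2)$ and $K^G$ is contractible.

\begin{lemma}\label{lem:basic}
Let $1\leqslant m\leqslant\infty$.
\begin{itemize}
\item[(1)] \cite{DG4} The map $\kappa:B_m\to K$ is $4$-connected. In particular $I_m(X)=\HH^2(X)$ for $d\leqslant4$.
\item[(2)] If $d\leqslant4m+1$, then $I_m(X)=I_\infty(X)$.
\item[(3)] One has $2\HH^2(X)\subset I_m(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The homotopy fibers of $\kappa^e$ and $\kappa^G$ are $BSU(2m)$ and $BSp(m)$, which are $3$-connected.

(2) The map $B_m\to B_{m+1}$ is $(4m+1)$-connected, because its fibers are $U(2m+2)/U(2m)$ and $S^{4m+3}$.

(3) Let $x=(\LL,s)$, and let $\C^2$ be the trivial $\QQ$-bundle. The invariant of $\LL\otimes\C^2$ is $(\LL^{\otimes2},s^{\otimes2})=2x$. Now add trivial summands.
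\end{proof}

\section{The image of the FKMM-invariant in the stable range}\label{sec:stable}

\subsection{Connective ``Real'' $K$-theory}\label{sec:kR}
Let $\HZ$ be the Eilenberg--Mac Lane $G$-spectrum of the constant Mackey functor $\underline\Z$. In integer degrees, $\HZ^n(X)=H^n(X/\tau,\Z)$. We use the following known facts.

\begin{itemize}
\item[(K1)] \cite[Theorem 1.5]{Dug}, \cite[Section 3]{Gr}. The ring spectrum $\kR$ has underlying spectrum $ku$ and fixed-point spectrum $ko$. Inverting the Bott class $v\in\kR^{-1-\sigma}(\pt)$ gives $KR$. There is a cofiber sequence of $\kR$-modules
\begin{equation}\label{eq:cof}
\Sigma^{1+\sigma}\kR\stackrel{v}{\longrightarrow}\kR\stackrel{r}{\longrightarrow}\HZ\stackrel{\partial}{\longrightarrow}\Sigma^{2+\sigma}\kR
\end{equation}
in which $r$ is a ring map.
\item[(K2)] \cite[Sections 2 and 3]{Gr}. The group $\HZ^{2\sigma-2}(\pt)$ is infinite cyclic, on a class $u$ whose underlying class is a unit. There is $U\in\kR^{4\sigma-4}(\pt)$ with $r(U)=u^2$, and $2u$ lies in the image of $r$. The class $a$ satisfies $2a=0$, $a^3\neq0$ and $a^3v=0$.
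\item[(K3)] \cite{HK}. The theory $\kR$ is Real oriented. That is, for $\C P^\infty$ with complex conjugation there is a class $e\in\kR^{1+\sigma}(\C P^\infty,\pt)$ such that $r(e)$ is the first ``Real'' Chern class.
\end{itemize}

A pair $x=(\LL,s)$ is classified by a $G$-map $(X,X^\tau)\to(\C P^\infty,\pt)$. We define $e(x)$ as the pull-back of $e$.

All the relative cells of $(X,X^\tau)$ are free. By induction over the skeleta, a coefficient class whose underlying class is a unit acts invertibly on the cohomology of this pair. This applies to $u$ and to $U$. For the same reason the comparison with Borel cohomology is an isomorphism
\begin{equation}\label{eq:borel}
\HZ^{p+q\sigma}(X,X^\tau)\;\simeq\;H^{p+q}_{\Z_2}\big(X|X^\tau,\Z(q)\big)\;.
\end{equation}
Under it $u$ acts as $\pm1$, the class $r(a)$ acts as $\eta$, and $r(e(x))$ corresponds to $\pm x$.

Finally, we have
\begin{equation}\label{eq:du}
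\partial u\;=\;a^3\;.
\end{equation}
Indeed $a^3v=0$ gives $a^3=\partial(nu)$ for some integer $n$. Since $\partial(2u)=0$ and $a^3\neq0$, this integer is odd.

\subsection{The exact sequence}
Put $P:=\Sigma^{3-\sigma}\kR$. Suspending \eqref{eq:cof} gives the cofiber sequence
\begin{equation}\label{eq:cof2}
\Sigma^4\kR\longrightarrow P\stackrel{r}{\longrightarrow}\Sigma^{3-\sigma}\HZ\stackrel{\partial}{\longrightarrow}\Sigma^5\kR\;.
\end{equation}

\begin{lemma}\label{lem:ident}
The spectrum $\Sigma^{3-\sigma}\HZ$ represents $\HH^2$. There is a weak $G$-equivalence $B_\infty\to\Omega^\infty P$ which induces an isomorphism of groups $\widetilde{KQ}(X)\simeq\kR^{3-\sigma}(X)$ and carries $\kappa$ to $\pm r$.
\end{lemma}

\begin{proof}
The fixed-point homotopy groups of $\Sigma^{3-\sigma}\HZ$ are the reduced cohomology groups of $S^\sigma/G$. They vanish, since this space is an interval. The underlying homotopy is $\Z$ in degree $2$, with the sign action. This proves the first claim.

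By \eqref{eq:cof2}, the fixed-point spectrum of $P$ is $\Sigma^4ko$. Its underlying spectrum is $\Sigma^2ku$. The map $P\to\Sigma^{3-\sigma}KR\simeq\Sigma^4KR$ therefore induces isomorphisms on all underlying and fixed-point homotopy groups of positive degree. Here we use $\pi_{-1}KU=0$ and $\pi_iKO=0$ for $i=-1,-2,-3$. The homotopy groups of $P$ vanish in degrees $\leqslant0$. So for both $H$, the space $(\Omega^\infty P)^H$ is the base-point component of $(\Omega^\infty\Sigma^4KR)^H$.

For compact $X$, the Grothendieck group of $\QQ$-bundles is naturally isomorphic to $KR^4(X)$ \cite{Dup}. The tautological classes of virtual rank zero on the finite Grassmannians are compatible, so they come from a $G$-map $B_\infty\to\Omega^\infty\Sigma^4KR$. For finite $X$ this map identifies $[X,B_\infty]_G$ with the classes of virtual rank zero, that is, with the classes that vanish on every orbit. Taking $X=G/H\times S^i$, we see that it lifts to a weak $G$-equivalence $B_\infty\to\Omega^\infty P$. The induced bijection is additive for finite $X$. It is then additive for all $X$, since every $\QQ$-bundle on $X$ is pulled back from a finite Grassmannian.

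By Lemma \ref{lem:basic} (1),
\[
H^2_G(B_\infty;\Z_-)\simeq H^2_G(K;\Z_-)\simeq{\rm End}(\Z_-)=\Z\;.
\]
Both $\kappa$ and $r$ induce isomorphisms on $\pi_2$ of the underlying spaces. Hence both are generators, and $r=\pm\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:ident}, the long exact sequence of \eqref{eq:cof2} is the one in the statement, with $\partial$ as its last map. It remains to prove that $\partial=\ob$.

The groups $\HH^n(X^\tau)$ vanish, so $x$ comes from a unique class $\bar x\in\HZ^{3-\sigma}(X,X^\tau)$, and $\partial x=j^*\partial\bar x$. By \eqref{eq:borel} we have $u\bar x=\pm r(e(x))$. Since $\partial$ is $\kR$-linear, \eqref{eq:du} gives
\[
U\,\partial\bar x\;=\;\pm\partial(u^2\bar x)\;=\;\pm\partial\big(u\cdot r(e(x))\big)\;=\;\pm\partial(u)\,e(x)\;=\;a^3e(x)\;.
\]
The signs disappear because $2a=0$. Thus $\partial\bar x=U^{-1}a^3e(x)$, as required.
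\end{proof}

\subsection{Dimensions five and six}

\begin{proof}[Proof of Corollary \ref{cor:low}]
In both cases $I_m(X)=I_\infty(X)$ by Lemma \ref{lem:basic} (2). Let $\omega:=U^{-1}a^3e(x)\in\kR^5(X,X^\tau)$. By Theorem \ref{thm:A} and the exact sequence of the pair, $x$ is realizable if and only if $\omega\in\delta\big(\kR^4(X^\tau)\big)$. Moreover $\kR^4(X^\tau)=ko^4(X^\tau)$.

The kernel of
\[
r\;:\;\kR^5(X,X^\tau)\;\longrightarrow\;H^5(X/\tau|X^\tau,\Z)
\]
is a quotient of $\kR^{6+\sigma}(X,X^\tau)$. That group is zero, because the relative cells are free of dimension at most $6$ and $\Sigma^7ku$ is $6$-connected. By \eqref{eq:borel} we have $r(\omega)=\eta^3x$. So $x$ is realizable if and only if $\eta^3x=\delta y$ for some $y$ in the image of $ko^4(X^\tau)\to H^4(X^\tau,\Z)$.

As $\dim X^\tau\leqslant6$, the Atiyah--Hirzebruch spectral sequence shows that this image is the kernel of ${\rm Sq}^2$. This proves (2). For $d\leqslant5$ the condition on ${\rm Sq}^2$ is empty, and (1) follows from the exact sequence of $(X/\tau,X^\tau)$.
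\end{proof}

\section{The image of the FKMM-invariant in a fixed rank}\label{sec:rank}

Up to the final proofs, $m$ is finite in this section.

\subsection{Two parity lemmas}
Let $\LL$ be the tautological line bundle on $\C P^1$, viewed as an $\RR$-bundle for the complex conjugation. Let $\NN$ be the same line bundle on a second copy of $\C P^1$, viewed as a $\QQ$-bundle by means of $(z_0,z_1)\mapsto(-\bar z_1,\bar z_0)$. This map covers the antipodal involution of $\C P^1=S^2$. Let $T:=\C P^1\times\C P^1$ carry the product involution, which is free and preserves the orientation. We pull $\LL$ and $\NN$ back to $T$.

\begin{lemma}\label{lem:T}
There is a $\QQ$-bundle $\EE$ of rank $2m$ on $T$ with $c_1(\EE)=c_1(\LL)$. For every such bundle the number $\langle c_2(\EE),[T]\rangle$ is odd.
\end{lemma}

\begin{proof}
Existence follows from Lemma \ref{lem:basic} (1), applied to the class of $\LL$.

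Given $\EE$, the product $\EE\otimes\NN$ is an $\RR$-bundle. Its second ``Real'' Chern class \cite{Ka} lies in $H^4_{\Z_2}(T,\Z(2))=H^4(T/\tau,\Z)$ and pulls back to $c_2(\EE\otimes\NN)$. The map $T\to T/\tau$ has degree two, so $\langle c_2(\EE\otimes\NN),[T]\rangle$ is even. Since $c_1(\NN)^2=0$,
\[
c_2(\EE\otimes\NN)\;=\;c_2(\EE)+(2m-1)\,c_1(\LL)\,c_1(\NN)\;.
\]
The last term is odd on $[T]$, and the claim follows.
\end{proof}

The second lemma is not equivariant. For $k\geqslant2$ let $S_k:=S^2\wedge\C P^{k-1}$. Let $w$ and $y$ generate $H^2(S^2,\Z)$ and $H^2(\C P^{k-1},\Z)$. For $\xi\in\widetilde K(S_k)$ and $2\leqslant i\leqslant k$, define integers $n_i(\xi)$ by
\[
c_i(\xi)\;=\;(-1)^{i-1}\,n_i(\xi)\,w\,y^{i-1}\;.
\]

\begin{lemma}\label{lem:S}
For every $\xi$, the integers $n_2(\xi),\ldots,n_k(\xi)$ have the same parity. There is a class $\xi_1$ with $n_i(\xi_1)=1$ for all $i$.
\end{lemma}

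\begin{proof}
Products vanish in the reduced cohomology of a suspension. Hence the $c_i$ are additive and $c_i=(-1)^{i-1}(i-1)!\,{\rm ch}_i$. Let $\beta$ be the Bott class, and let $\gamma$ be the line bundle with $c_1(\gamma)=y$. The group $\widetilde K(S_k)$ is generated by the classes $\xi_l:=\beta\,(\gamma^l-1)$ with $l\geqslant1$. From ${\rm ch}(\xi_l)=w({\rm e}^{ly}-1)$ we get $n_i(\xi_l)=l^{i-1}\equiv l$ modulo $2$.
\end{proof}

\subsection{Rigidity of the classifying space}
Fix $n\geqslant5$ and a large integer $N$. An \emph{$n$-model} is one of the following two finite $G$-CW-complexes $Z$, with its natural map $\iota:Z\to B_m$:
\begin{itemize}
\item the $n$-skeleton of ${\rm Gr}_{2m}(\C^{2N})$;
\item the $n$-skeleton of ${\rm Gr}_{2m}(\C^{2N})\times S^N$, where $S^N$ has the antipodal involution. This is the \emph{free} $n$-model.
\end{itemize}
For the free model only $H=e$ is considered. With this convention, $\iota^H$ is always $n$-connected.

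\begin{theorem}[Rigidity]\label{thm:rigid}
Let $Z$ be an $n$-model, and let $f:Z\to B_m$ be a $G$-map with $f^*c_1=\iota^*c_1$. Then
\[
f^H_*\;:\;\pi_i(Z^H)\otimes\Z_{(2)}\;\longrightarrow\;\pi_i(B_m^H)\otimes\Z_{(2)}
\]
is bijective for all $i<n$.
\end{theorem}

\begin{proof}
In degrees less than $n$, the map $\iota^*$ identifies the cohomology of $Z^H$ with that of $B_m^H$. So for $k\leqslant2m$ and $2k<n$ we can write
\begin{equation}\label{eq:lambda}
f^*c_k\;=\;\iota^*\big(\lambda_kc_k+\text{decomposables}\big)\;,\qquad\lambda_k\in\Z\;,\quad\lambda_1=1\;.
\end{equation}

\emph{Step 1: $\lambda_2$ is odd.} Take $\EE\to T$ as in Lemma \ref{lem:T}. Since $T$ is free of dimension $4$, this bundle is classified by $\iota\circ g$ for some $G$-map $g:T\to Z$. The $\QQ$-bundle $\EE'$ classified by $f\circ g$ also has first Chern class $c_1(\LL)$. As $c_1(\LL)^2=0$, equation \eqref{eq:lambda} gives $c_2(\EE')=\lambda_2c_2(\EE)$. By Lemma \ref{lem:T}, $c_2(\EE')$ is odd on $[T]$. Hence $\lambda_2$ is odd.

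\emph{Step 2: every $\lambda_k$ is odd.} Let $2\leqslant k\leqslant2m$ and $2k<n$. The complex $S_k$ has dimension $2k$, so $\xi_1$ is the stable class of a bundle of rank $2m$. This bundle is classified by $\iota\circ h$ for some non-equivariant map $h:S_k\to Z$. Let $\xi$ be the stable class defined by $f\circ h$. Decomposables vanish on $S_k$, so $n_i(\xi)=\lambda_i$ for $2\leqslant i\leqslant k$. Lemma \ref{lem:S} gives $\lambda_k\equiv\lambda_2$ modulo $2$.

\emph{Step 3: conclusion.} Restricting \eqref{eq:lambda} to the fixed points gives
\[
(f^G)^*p_j\;=\;(\iota^G)^*\big(\lambda_{2j}\,p_j+\text{decomposables}\big)\;,\qquad j\leqslant m\;,\quad4j<n\;.
\]
Thus, for each $H$, the ring map $(f^H)^*$ is onto in cohomology with coefficients $\Z_{(2)}$ in degrees less than $n$. In these degrees the homology groups of $Z^H$ and $B^H_m$ are free of the same finite rank. It follows that $f^H$ is an isomorphism on $H_i(-,\Z_{(2)})$ for $i<n$.

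Both spaces are simply connected. By Serre's form of the Whitehead theorem \cite{Se}, the map $f^H_*$ in the statement is bijective for $i<n-1$ and onto for $i=n-1$. In degree $n-1$ its source and target are finitely generated $\Z_{(2)}$-modules, and they are isomorphic by means of $\iota^H$. A surjection between such modules is bijective.
\end{proof}

\subsection{The role of the odd primes}

\begin{proposition}\label{prop:odd}
Let $X$ have dimension $d\geqslant5$, and let $x\in\HH^2(X)$. Let $f:X_{d-1}\to B_m$ be a $G$-map with $f^*\kappa=x|_{X_{d-1}}$. Suppose that, for each cell $G/H\times D^d$ of $X$, the composite
\[
S^{d-1}\longrightarrow X_{d-1}^H\stackrel{f}{\longrightarrow}B_m^H
\]
has finite odd order in $\pi_{d-1}(B_m^H)$. Then $x\in I_m(X)$.
\end{proposition}

The map $f$ itself need not extend to $X$. The proof replaces it by another map with the same invariant.

\begin{proof}
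\emph{Step 1: a rational approximation of $B_m$.} For $2\leqslant j\leqslant2m$, let $M_j$ be the constant system $\underline\Z$ if $j$ is even, and $\Z_-$ if $j$ is odd. If $\varphi$ is a cellular cocycle representing $c_j$, then $\varphi+(-1)^j\tau^*\varphi$ is a Bredon cocycle with coefficients in $M_j$. Its underlying class is $2c_j$. Together with $\kappa$, these classes define a $G$-map
\[
\psi\;:\;B_m\;\longrightarrow\;A:=K\times A_1\;,\qquad A_1:=\prod_{j=2}^{2m}K(M_j,2j)\;.
\]
The map $\psi^e$ is given by $(c_1,2c_2,\ldots,2c_{2m})$, and $\psi^G$ by $(2p_1,\ldots,2p_m)$. Both are rational equivalences and are isomorphisms on $\pi_i$ for $i\leqslant3$. Their homotopy fibers are therefore $2$-connected, with finite homotopy groups. These groups form coefficient systems $W_i$.

All the spaces $B_m^H$ and $A^H$ are simply connected. So $\psi$ has a Moore--Postnikov factorization
\[
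B_m\longrightarrow E_{d-1}\longrightarrow\cdots\longrightarrow E_3\longrightarrow E_2=A\;,
\]
where $E_i\to E_{i-1}$ is the principal fibration induced by a class $k_i\in H^{i+1}_G(E_{i-1};W_i)$. The first map is $d$-connected. Hence a $G$-map $X\to A$ lifts to $B_m$ up to homotopy if and only if it lifts to $E_{d-1}$.

\emph{Step 2: separating the primes.} Split $W_i=W_i'\oplus W_i''$ into its $2$-primary and odd parts. We claim that
\[
E_i\;\simeq\;E_i'\times_AE_i''\qquad\text{over }A\;,
\]
where $E_i'\to A$ and $E_i''\to A$ are towers of principal fibrations built from the $W'_\bullet$ and from the $W''_\bullet$, respectively.

Assume this for $i-1$. For each $H$, the fibers of $E_{i-1}^H\to(E'_{i-1})^H$ are simply connected, with finite homotopy groups of odd order. So this map is an isomorphism in $\F_2$-cohomology. By Lemma \ref{lem:dev}, the $W_i'$-component of $k_i$ is pulled back from $E'_{i-1}$. In the same way the $W_i''$-component is pulled back from $E''_{i-1}$. The two classes so obtained define $E_i'$ and $E_i''$, and the claim follows.

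Put $E':=E'_{d-1}$ and $E'':=E''_{d-1}$. Let $S'$ and $S''$ be the images of $[X,E']_G$ and $[X,E'']_G$ in the abelian group
\[
\Gamma\;:=\;[X,A]_G\;=\;\HH^2(X)\oplus[X,A_1]_G\;.
\]
Then the image of $[X,B_m]_G$ in $\Gamma$ is $S'\cap S''$. By Lemma \ref{lem:per}, there are an integer $b\geqslant0$ and an odd integer $\ell$ such that
\[
S'+2^b\,\Gamma=S'\;,\qquad S''+\ell\,\Gamma=S''\;.
\]

\emph{Step 3: a solution at each set of primes.} The homotopy groups of $A^H$ are torsion-free, and those of the fiber of $(E')^H\to A^H$ are $2$-groups. So $\pi_{d-1}((E')^H)$ has no odd torsion. By the hypothesis, the composite $X_{d-1}\to B_m\to E'$ then extends over all the $d$-cells. The restriction $\HH^2(X)\to\HH^2(X_{d-1})$ is injective, so the extension defines an element of the form $(x,c')\in S'$.

The integer $\ell+1$ is even. By Lemma \ref{lem:basic} (3), there is $c''$ with $((\ell+1)x,c'')\in S'\cap S''$. Subtracting $\ell\,(x,0)$ gives $(x,c'')\in S''$.

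\emph{Step 4: a common solution.} Choose an integer $t$ with $t\equiv0$ modulo $2^b$ and $t\equiv1$ modulo $\ell$. The element $(x,\,c'+t(c''-c'))$ is congruent to $(x,c')$ modulo $2^b\Gamma$ and to $(x,c'')$ modulo $\ell\Gamma$. It therefore lies in $S'\cap S''$, and so it comes from a $G$-map $X\to B_m$. The FKMM-invariant of this map is $x$.
\end{proof}

\subsection{Critical dimensions and optimal rank}
Let $d\geqslant5$, let $Z$ be a $d$-model, and let
\[
\alpha\;\in\;\pi_{d-1}(B_m^H)\;\simeq\;\pi_{d-1}(Z^H)\;.
\]
Represent $\alpha$ by a map $S^{d-1}\to Z_{d-1}^H$, and use this map to attach a cell:
\[
X_\alpha\;:=\;Z\cup_\alpha\big(G/H\times D^d\big)\;.
\]
This is a finite complex of dimension $d$, and it is free if $Z$ is the free model. The restriction $\HH^2(X_\alpha)\to\HH^2(Z)$ is bijective, since $d\geqslant4$. Let $x_\alpha$ be the class that restricts to $\iota^*\kappa$.

\begin{proposition}\label{prop:Xalpha}
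The class $x_\alpha$ is realizable in rank $2m$ on the $(d-1)$-skeleton of $X_\alpha$. It belongs to $I_m(X_\alpha)$ if and only if $\alpha$ has finite odd order.
\end{proposition}

\begin{proof}
The $(d-1)$-skeleton is $Z_{d-1}$, and there $\iota$ realizes the class.

Suppose that $f:X_\alpha\to B_m$ satisfies $f^*\kappa=x_\alpha$. Then $(f|_Z)^*c_1=\iota^*c_1$, and $(f|_Z)^H_*$ kills $\alpha$. By Theorem \ref{thm:rigid} with $n=d$, the class $\alpha$ vanishes in $\pi_{d-1}(Z^H)\otimes\Z_{(2)}$. So it has finite odd order.

The converse is Proposition \ref{prop:odd} applied to $\iota|_{Z_{d-1}}$. Indeed, the $d$-cells of $Z$ give trivial classes in the homotopy of $B_m$, and the new cell gives $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $d\leqslant4$ the homotopy groups in the statement vanish, and $d$ is not critical by Lemma \ref{lem:basic} (1). Let $d\geqslant5$ and let $m$ be finite. Then
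\[
\pi_{d-1}(B_m^e)=\pi_{d-2}\big(SU(2m)\big)\;,\qquad\pi_{d-1}(B_m^G)=\pi_{d-2}\big(Sp(m)\big)\;.
\]
If both groups vanish after tensoring with $\Z_{(2)}$, all their elements have finite odd order. Then $d$ is not critical, by Proposition \ref{prop:odd}. For a free complex only the first group enters that proposition.

If one of the groups contains an element $\alpha$ that is not of finite odd order, then $(X_\alpha,x_\alpha)$ shows that $d$ is critical, by Proposition \ref{prop:Xalpha}. For $H=e$ we may use the free model.

For $m=\infty$, choose a finite $m'$ with $d\leqslant4m'$. On complexes of dimension at most $d$ we have $I_\infty=I_{m'}$ by Lemma \ref{lem:basic} (2). The two homotopy groups for $m'$ are the stable ones. So this case follows from the previous one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion combines Lemma \ref{lem:basic} (2) with Theorem \ref{thm:A}.

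For the second, let $d=4m+2$ and let $Z$ be the free $d$-model. Let $\alpha$ generate $\pi_{4m+1}(BU(2m))$, which is cyclic of order $(2m)!$ \cite{Bo}. This order is even, so $x_\alpha\notin I_m(X_\alpha)$ by Proposition \ref{prop:Xalpha}. On the other hand $\pi_{4m+1}(BU(2m+2))=0$. Hence the composite $Z\to B_m\to B_{m+1}$ extends over $X_\alpha$, and the extension realizes $x_\alpha$.
\end{proof}

\section{``Quaternionic'' vector bundles over some manifolds}\label{sec:ex}

\subsection{A five-dimensional example}
Let $X=\C P^1\times S^3$, with complex conjugation on the first factor and the antipodal map on the second. The class of the $\RR$-line bundle $\LL$ is not realizable in any rank. Indeed, $T=\C P^1\times S^2$ is an invariant submanifold that bounds in $X$. So every bundle on $X$ has vanishing second Chern number on $T$. By Lemma \ref{lem:T}, no even-rank $\QQ$-bundle on $X$ has first Chern class $c_1(\LL)$.

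\subsection{The Brillouin torus}
Let $\T^d=U(1)^d$ carry the complex conjugation, and identify its fixed-point set with $\F_2^d$. Each circle factor splits off a suspension by $\sigma$. Hence $H^2_{\Z_2}(\T^d,\Z(1))$ is a sum of copies of $H^2_{\Z_2}(\pt,\Z(1))$, $H^1_{\Z_2}(\pt,\Z)$ and $H^0_{\Z_2}(\pt,\Z(1))$, all of which vanish.

The group $H^1_{\Z_2}(\T^d,\Z(1))=[\T^d,U(1)]_{\Z_2}$ consists of the classes of the maps $\pm z_1^{n_1}\cdots z_d^{n_d}$. As in \cite{DG1}, the exact sequence of the pair then gives
\[
\HH^2(\T^d)\;\simeq\;\big\{\phi:\F_2^d\to\F_2\big\}\,/\,\{\text{affine functions}\}\;.
\]
The function $\phi$ corresponds to the class $\delta(\phi\,\eta)$, and $(-1)^\phi$ is the pattern of Fu--Kane--Mele signs. Each $\phi$ is a unique sum of square-free monomials, so it has a degree. The following illustration agrees with the known $K$-groups of the torus \cite{Ki}.

\begin{proposition}\label{prop:torus}
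For every $d$, the class of $\phi$ belongs to $I_\infty(\T^d)$ if and only if $\deg\phi\leqslant4$.
\end{proposition}

\begin{proof}
A monomial of degree at most four is pulled back from a torus of dimension at most four, where $\kappa$ is onto. Additivity of $\kappa$ gives the ``if'' part.

Suppose that $\phi$ contains a monomial of degree at least five. Summing $\phi$ over five of the variables of this monomial gives a non-zero polynomial in the other variables. Fix those at a point where this polynomial equals $1$. After restriction to the corresponding invariant subtorus, we may assume that $d=5$ and that $\sum_p\phi(p)=1$.

Remove small invariant open balls around the fixed points, and let $M$ be the quotient of what remains. This is a compact connected $5$-manifold with one boundary component $\mathbb RP^4$ for each fixed point $p$. By excision, $\eta^3\delta(\phi\,\eta)=\delta(\phi\,\eta^4)$ corresponds to the coboundary in $H^5(M|\partial M,\Z)$ of the class that equals $\phi(p)\,\eta^4$ on the component of $p$.

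The class $\eta^4$ is non-zero modulo $2$ on $\mathbb RP^4$. So this coboundary takes the value $\sum_p\phi(p)=1$ on the fundamental class modulo $2$. The fixed-point set is finite, so $j^*$ is injective in degree five. By Corollary \ref{cor:low} (1), the class of $\phi$ is not realizable.
\end{proof}

\appendix

\section{Bredon cohomology with finite coefficients}\label{app}

We call a coefficient system $W$ \emph{$\ell$-primary} if its values are finite groups killed by a power of $\ell$. Spaces are replaced by $G$-CW approximations when necessary.

\begin{lemma}\label{lem:dev}
Let $W$ be $\ell$-primary, and let $\phi$ be an equivariant self-map of a pair $(Y,Y_0)$. Suppose that $\phi$ acts nilpotently on $H^i(Y^H|Y_0^H,\F_p)$ for all $i$, both $H$, and all primes $p$ dividing $\ell$. Then $\phi$ acts nilpotently on each group $H^n_G(Y|Y_0;W)$.

In particular, a $G$-map that induces isomorphisms in $\F_p$-cohomology for both $H$ and all such $p$ induces isomorphisms on $H^\bullet_G(-;W)$.
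\end{lemma}

\begin{proof}
Nilpotence passes to invariant subgroups, quotients and extensions. Filtering the coefficients, we see that $\phi$ is nilpotent on the ordinary cohomology of $(Y^H,Y^H_0)$ with coefficients in any finite abelian group killed by a power of $\ell$. By the exact sequence of a triple, the same holds for the pair $(Y,Y_0\cup Y^G)$. Now consider the exact sequence
\[
H^n_G\big(Y|Y_0\cup Y^G;W\big)\longrightarrow H^n_G\big(Y|Y_0;W\big)\longrightarrow H^n\big(Y^G|Y_0^G,W(G/G)\big)\;.
\]
The first pair has only free relative cells. Its Bredon cohomology is therefore the abutment of a first-quadrant spectral sequence with
\[
E_2^{s,t}\;=\;H^s\Big(G;H^t\big(Y|Y_0\cup Y^G,W(G/e)\big)\Big)\;.
\]
So $\phi$ is nilpotent on both outer terms, and hence on the middle one.

For the last statement, apply this to the identity of the pair given by the mapping cylinder.
\end{proof}

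\begin{lemma}\label{lem:per}
Let $A$ be a finite product of spaces $K(\underline\Z,n)$ and $K(\Z_-,n)$ with $n\geqslant2$. Let $\pi:E\to A$ be a finite tower of principal fibrations with fibers $K(W_i,i)$, where $i\geqslant2$ and the $W_i$ are $\ell$-primary. Then there is $b\geqslant0$ such that, for every $G$-CW-complex $X$, the image of $[X,E]_G\to[X,A]_G$ is invariant under translation by $\ell^b[X,A]_G$.
\end{lemma}

\begin{proof}
We realize $A$ as a topological abelian group on which $G$ acts by automorphisms. For instance, use products of the reduced free abelian groups on spheres, with $G$ acting by $\pm1$. It is enough to lift, for some $b$, the map
\[
\mu_b\;:\;E\times A\longrightarrow A\;,\qquad\mu_b(z,z')=\pi(z)+\ell^bz'\;,
\]
to $E$.

Let $\phi:={\rm id}\times\ell$, a self-map of the pair $(E\times A,E\times\{0\})$. Each $A^H$ is a product of spaces $K(\Z,n)$. The $\F_p$-cohomology ring of $K(\Z,n)$ is generated by Steenrod operations on the fundamental class. Hence, for $p$ dividing $\ell$, multiplication by $\ell$ induces zero on the reduced $\F_p$-cohomology of $A^H$. By the K\"unneth formula and Lemma \ref{lem:dev}, $\phi$ acts nilpotently on each group
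\begin{equation}\label{eq:obs}
H^{i+1}_G\big(E\times A\,|\,E\times\{0\};W_i\big)\;.
\end{equation}

We now climb the tower. Suppose that some $\mu_b$ has been lifted to one stage, by a map that is the tower projection on $E\times\{0\}$. The obstruction to a lift of the same kind to the next stage lies in a group \eqref{eq:obs}. Composing with $\phi^s$ replaces $\mu_b$ by $\mu_{b+s}$ and pulls the obstruction back by $\phi^s$. For large $s$ the obstruction vanishes. After finitely many steps we reach $E$.
\end{proof}

\end{document}
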